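# Horn Formulas Need Polynomial Memory for AC⁰-Delay Enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creignou, Durand and Vollmer conjectured that the models of a Horn formula cannot be enumerated with $\mathbf{AC}^0$ delay, even after polynomial-time precomputation. We prove this conjecture without any complexity assumption. For an absolute constant $\varepsilon>0$, the lower bound holds against depth-$d$ circuits of size $2^{n^{\varepsilon/d}}$ with $n^\varepsilon$ bits of auxiliary memory, arbitrary precomputation and any output order. We also show that polynomial memory suffices. This leads to an unconditional dichotomy for Boolean constraint languages: $\mathbf{AC}^0$ delay with precomputation and no memory is possible exactly in the Krom, affine and implicative hitting set cases.

## 1 Introduction

An enumeration algorithm lists all solutions of an instance. It is usually considered efficient if the time between two outputs is polynomial, which defines the class $\mathbf{DelayP}$ [13]. For propositional satisfiability, this level of efficiency is well understood. The models of Horn, dual Horn, Krom (2-CNF) and affine formulas can be listed with polynomial delay, and no other constraint language has this property unless $\mathbf P=\mathbf{NP}$ [8].

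To tell such tractable problems apart, Creignou, Durand and Vollmer [7] proposed to compute each solution from the previous one by an $\mathbf{AC}^0$ circuit. With polynomial-time precomputation this gives the class $\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$. Allowing constant or polynomial auxiliary memory gives $\mathbf{Del}^{\mathrm c}_{\mathbf P}\cdot\mathbf{AC}^0$ and $\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$. They placed Krom and implicative hitting set (IHS) formulas in the first class and affine formulas in the second. For Horn formulas they knew no upper bound better than $\mathbf{DelayP}$, and they conjectured that the problem lies outside $\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$.

In this paper we prove the conjecture and locate the problem in their hierarchy:
$$\text{Enum-Horn-Sat}\in \mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0\setminus\mathbf{Del}^{\mathrm c}_{\mathbf P}\cdot\mathbf{AC}^0 .$$
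In fact, the memory needed is $n^{\Theta(1)}$ bits (Theorems 5 and 7). We then show that every Boolean constraint language either needs no memory at all or needs at least polynomially many bits (Theorem 14).

The lower bounds of [7] that withstand precomputation either prescribe the output order or assume $\mathbf{NP}\ne\mathbf{PSPACE}$. The $\mathbf P$-completeness of Horn satisfiability is of no direct use, since the precomputation can solve it. There is a further difficulty. Horn models are closed under intersection, so a formula describing a computation also has many partial models, and an enumerator might use its position among them as scratch space.

We therefore build a formula that is almost rigid: from a typical model, a shallow circuit can reach another typical model only by switching variables off. An enumeration cannot keep doing this. A typical model has three parts.

- The *core* is a word protected by an erasure code.
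- The *probes* are optional components that record sums modulo 3 of core bits. They make the intended models outnumber the partial ones. A circuit cannot switch a probe on without changing the core.
- The *data* is a matrix carrying parities at six incomparable scales. These prevent the circuit from changing the core.

The analysis of the probes combines the Razborov–Smolensky method [17, 20] with Nisan–Wigderson designs [16]. The analysis of the data is related to the sampling lower bounds for codes of Lovett and Viola [15] and of Beck, Impagliazzo and Lovett [2]. There the circuit receives random bits, whereas here it receives a valid solution with all its parities. Non-malleable codes against $\mathbf{AC}^0$ [6, 1] address a similar issue, but our solution set has to be defined by clauses. Four of our linear views of the data form a string configuration familiar from the four subspace problem [10].

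Sections 2 and 3 provide tools and definitions, and Section 4 contains the algorithms. The lower bound is proved in Section 5 and extended to all constraint languages in Section 6. We end with open questions.

## 2 Preliminaries

A clause is *Horn* if it has at most one positive literal. We mainly study the following problem.

> **Enum-Horn-Sat**
> *Input:* a set $\varphi$ of Horn clauses over $n$ variables
> *Output:* an enumeration of all models of $\varphi$

Circuits have AND and OR gates of unbounded fan-in. Negations do not count towards the depth, and the size counts inputs and gates. We write $[n]=\{1,\dots,n\}$, take $\log$ to base 2, and denote Shannon entropy by $H$.

We use two known results. The first is the multi-output form of the multi-switching lemma [11, 18], as given in [3, Lemma 14], with leaf trees of depth $\lambda$.

**Fact 1.** *There is a constant $c_0\ge1$ with the following property. Let $f$ have at most $2^\lambda$ outputs and a circuit of depth $d$ and size at most $2^\lambda$. Keep each variable free independently with probability $p\le(c_0\lambda)^{-d}$, and fix the others uniformly at random. Then for every $\tau$, except with probability $2^{\lambda-\tau}$, the restriction of $f$ is computed by a decision tree of depth $2\tau$ whose leaves hold, for each output, a decision tree of depth $\lambda$.*

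**Fact 2** ([17]). *For every output of a circuit of depth $d$ and size at most $2^\lambda$, there is a random polynomial over $\mathbb F_2$ of degree at most $(\lambda+2)^d$ that is correct on each input with probability at least $3/4$.*

We also need two entropy inequalities. The first is a variant of Shearer's inequality.

**Lemma 3.** *Let $Z=(Z_0,\dots,Z_\ell)$ be a tuple of bit strings, uniformly distributed on a subset of density at least $2^{-\kappa}$ of the product space. Let $F$ be a function of $Z$.*

1. *Let $U\subseteq[\ell]$ be independent of $Z$ and contain each index with probability $p$. Let $Z_{\bar U}$ consist of $Z_0$ and the blocks outside $U$. Then $H(F\mid U,Z_{\bar U})\ge p\,H(F\mid Z_0)-\kappa$.*
2. *Let $P,Q$ be functions of $Z$, and let $G$ be a function of each of them. Suppose that $P$ and $Q$ are independent given $G$ under the uniform distribution on the whole space. Then $H(F\mid G)\le H(F\mid P)+H(F\mid Q)+\kappa$.*

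*Proof.* 1. For $c\in[\ell]$ let $g_c=|Z_c|-H(Z_c\mid Z_0,\dots,Z_{c-1},F)$. The chain rule gives $\sum_c g_c\ge H(F\mid Z_0)$. For fixed $U$ we have $H(Z_U\mid Z_{\bar U})\ge\sum_{c\in U}|Z_c|-\kappa$, and therefore
$$H(F\mid Z_{\bar U})=H(Z_U\mid Z_{\bar U})-H(Z_U\mid Z_{\bar U},F)\ge\sum_{c\in U}g_c-\kappa .$$
It remains to average over $U$.

2. We always have $H(F\mid G)\le H(F\mid P)+H(F\mid Q)+I(P;Q\mid G)$. The last term is at most the relative entropy of the law of $(P,Q,G)$ with respect to any law that makes $P,Q$ independent given $G$. The law induced by the whole space is one such, and this relative entropy is at most $\kappa$. ∎

## 3 Delay Classes and Successor Circuits

We recall the classes of [7]. A polynomial-time algorithm first maps the instance $x$ to a word $x^*$. A uniform $\mathbf{AC}^0$ family computes a first state from $x^*$, and each further state from $x^*$ and the current state. A state is a solution followed by a memory word. Every solution occurs exactly once, and the last state is a fixed point. Instances without solutions are recognized during the precomputation.

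Memory words are empty in $\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$. They have constant length in $\mathbf{Del}^{\mathrm c}_{\mathbf P}\cdot\mathbf{AC}^0$ and polynomial length in $\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$. Our lower bound holds in a more liberal model.

**Definition 4.** A formula is *$(d,S,m)$-enumerable* if there are an ordering of its models and a set of at most $2^m$ circuits of depth $d$ and size at most $S$ such that every model but the last is mapped to its successor by at least one of these circuits.

An $\mathbf{AC}^0$-delay algorithm with $m$ bits of memory makes every instance $(O(1),|x|^{O(1)},m+1)$-enumerable: hardwire $x^*$ and each possible memory word. This uses neither uniformity nor the running time of the precomputation, only that $x^*$ has polynomial length.

## 4 Enumeration Algorithms

### 4.1 Horn Formulas

With polynomial memory, the usual backtracking algorithm can be run with $\mathbf{AC}^0$ delay. We combine parallel search (cf. [14]) with buffering of solutions (cf. [5]).

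**Theorem 5.** *Suppose that all solutions of an instance $x$ have the same length $n$, computable in polynomial time, and that one can decide in polynomial time whether a word is a prefix of a solution. Then the enumeration problem is in $\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$. In particular, this holds for Horn and dual Horn formulas.*

*Proof.* Given a solution $y$, call a word *live* if it is a prefix of a solution lexicographically greater than $y$. At most $n$ prefix tests decide this, so liveness has bounded fan-in circuits of some polynomial size $T$.

Fix a batch size $B$. Every live word shorter than $n$ has a live one-bit extension. Hence the first $B$ live words of length $i+1$ are among the extensions of the first $B$ live words of length $i$. We test these at most $2B$ candidates in parallel and keep the first $B$ live ones, by counting in depth $O(\log^2B)$.

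This gives a bounded fan-in circuit $D$ of depth $n(T+O(\log^2B))$ that maps $y$ to the next $B$ solutions, or to all remaining ones if there are fewer. Choose a polynomial $B$ exceeding this depth.

The precomputation produces $D$ and the first batch. The memory holds the current batch, a position in it, and one value for each gate of $D$. The input of $D$ is the last solution of the batch. Each step advances the position and updates all gates simultaneously from their predecessors, which is possible in uniform $\mathbf{AC}^0$ given the description of $D$.

At the end of a full batch, the outputs of $D$ are correct. If they contain a solution, we load them as the next batch. If they do not, or if the batch that has just ended was not full, we stop. ∎

### 4.2 Affine Formulas

For the dichotomy we need to remove the constant memory used in [7] for affine formulas. We adapt the Gray code arguments of that paper.

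**Theorem 6.** *The solutions of a linear system over $\mathbb F_2$ can be enumerated in $\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$.*

*Proof.* Precompute one solution and, for each free variable, the vector by which a solution changes when this variable alone is flipped among the free ones. It suffices to enumerate the assignments of the free variables in $\mathbf{AC}^0$ with at most two flips per step. If there are at most two free variables, we tabulate the solutions.

Otherwise write an assignment as $(b,w)$, where $b$ is one bit. Let $g_0,\dots,g_K$ be the reflected Gray code on the words $w$. Let $\tau_0$ flip the lowest bit. Let $\tau_1$ flip the bit above the lowest 1, except that it exchanges $g_0=0\cdots0$ and $g_K=10\cdots0$. Both maps are in $\mathbf{AC}^0$. The first exchanges $g_{2i}$ with $g_{2i+1}$, and the second exchanges $g_{2i+1}$ with $g_{2i+2}$, cyclically.

Thus $(b,w)\mapsto(1-b,\tau_b(w))$ has exactly two cycles:
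$$(0,g_0),(1,g_1),\dots,(1,g_K)\qquad\text{and}\qquad(1,g_0),(0,g_K),\dots,(0,g_1).$$
We follow the first, jump from $(1,g_K)$ to $(1,g_0)$, follow the second, and stop at $(0,g_1)$. ∎

## 5 An Unconditional Separation for Horn Formulas

**Theorem 7.** *There is an $\varepsilon>0$ such that, for infinitely many $n$, some satisfiable Horn formula with $n$ variables and at most three literals per clause is not $(d,2^{n^{\varepsilon/d}},n^\varepsilon)$-enumerable for any $d\ge1$.*

**Corollary 8.** $\text{Enum-Horn-Sat}\in\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0\setminus\mathbf{Del}^{\mathrm c}_{\mathbf P}\cdot\mathbf{AC}^0$.

### 5.1 The Formula

Let $t$ be a sufficiently large power of two, and set
$$q=t^9,\qquad k=q^2,\qquad L=2k+1,\qquad\kappa=2k,\qquad\rho=k^3,\qquad r=\rho^{42},$$
$$s_\theta=\rho^{7-\theta}\quad(1\le\theta\le7),\qquad R_\theta=\rho^{7\theta}\quad(0\le\theta\le6).$$
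We need three standard combinatorial objects. Their existence is proved in the appendix.

**Lemma 9.** *There is a constant $\delta>0$ such that the following exist for all large $t$.*

1. *At most $k$ subsets of $[2k]$, called* checks, *such that every nonempty subset of $[2k]$ of size at most $\delta k$ meets some check in exactly one element.*
2. *A list of $t^{O(1)}$ subsets of $[2k]$ of size $O(\log t)$, called* tests, *such that every subset of $[2k]$ of size greater than $\delta k$ is disjoint from at most a fraction $\eta=1/(6q+6)$ of them.*
3. *For each $\theta\in[6]$, a list $\mathcal H_\theta$ of $200R_\theta$ sequences, each of at most $s_\theta$ elements of $[R_\theta]$, such that every vector in $\mathbb F_2^{R_\theta}$ of weight at least $R_\theta/s_\theta$ sums to 1 along at least a quarter of them.*

**Cells.** A *cell* $z$ is a pair of variables $z^0,z^1$ with the clause $\neg z^0\vee\neg z^1$. It is *defined*, with value $\alpha$, if $z^\alpha$ is true.

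A *link* on three cells consists of the clauses $z_1^\alpha\wedge z_2^\beta\to z_3^{\alpha\oplus\beta}$, for all $\alpha,\beta$ and all orderings $z_1,z_2,z_3$ of the cells. So if two of the cells are defined, then all three are, and their values sum to 0.

A *chain* along cells $z_1,\dots,z_h$ consists of new cells $p_0,\dots,p_h$ and links on $(p_{i-1},z_i,p_i)$. If $p_0$ has value 0 and all $z_i$ are defined, then the $p_i$ hold the prefix sums.

**The core.** There are *core cells* $a_1,\dots,a_{2k}$. Along each check we put a chain whose two end cells are forced to 0 by unit clauses. The checks define a linear code of dimension at least $k$. We fix any superfluous information positions to 0 by unit clauses, and renumber so that the remaining ones come first.

When all core cells are defined, the word $A=(a_1,\dots,a_k)$, called the *core*, is therefore arbitrary. All other cells introduced so far are linear functions of $A$.

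**The data.** There is a matrix $X$ of *data cells* with $r$ rows and $L$ columns $v_0,\dots,v_{2k}$. Using links we add further columns of cells holding $v_j+v_{j+1}$ for $0\le j<2k$. Six *views* of the data are defined as follows.

| View | Columns |
|---|---|
| 1 | $v_0$ |
| 2 | $v_0,\ v_2,\ \dots,\ v_{2k}$ |
| 3 | $v_1,\ v_3,\ \dots,\ v_{2k-1}$ |
| 4 | $v_0+v_1,\ v_2+v_3,\ \dots,\ v_{2k-2}+v_{2k-1}$ |
| 5 | $v_1+v_2,\ v_3+v_4,\ \dots,\ v_{2k-1}+v_{2k}$ |
| 6 | $v_{2i-A_i}$ for $i\in[k]$ |

Only view 6 depends on the core. Cut the rows into consecutive *$\theta$-intervals* of length $R_\theta$. For each column of view $\theta$, each $\theta$-interval and each sequence in $\mathcal H_\theta$, we put a chain along the corresponding cells. We call it a *$\theta$-hint*. As $\theta$ grows, hints become shorter but range over longer intervals.

For $\theta\le5$ each hint has the unit clause $p_0^0$. For $\theta=6$ we create hints on both $v_{2i}$ and $v_{2i-1}$. A hint on $v_{2i-\beta}$ has the clause $a_i^\beta\to p_0^0$, and each variable of its cells $p_0,p_1,\dots$ implies $a_i^\beta$. Thus it holds the prefix sums if $A_i=\beta$ and is entirely false otherwise.

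All cells introduced so far form the *table*. Let $N$ be the number of its variables.

**The probes.** A *slot* is a triple consisting of a test, a data cell and a number in $[N]$. Let $M$ be the number of slots. A *probe* is a slot together with a value for its data cell and a value for each core cell in its test. The probe is *enabled* if all these cells are defined with these values. At most one probe per slot is enabled.

There are $t^{O(1)}$ probes. Identify $[k]$ with $\mathbb F_q^2$, and give each probe $\pi$ the graph $S_\pi=\{j_1,\dots,j_q\}$ of its own polynomial of degree less than $\log t$. Two such sets share fewer than $\log t$ elements.

The probe $\pi$ has variables $u_{i,\sigma}$ for $0\le i\le q$ and $\sigma\in\mathbb Z_3$. Each of them implies, by binary clauses, all the table variables required to enable $\pi$. The other clauses of $\pi$ are $\neg u_{0,1}$, $\neg u_{0,2}$ and, for all $i\ge1$, $\sigma\in\mathbb Z_3$ and $\alpha\in\{0,1\}$,
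$$u_{i-1,\sigma}\wedge a_{j_i}^\alpha\to u_{i,\sigma+\alpha},\qquad u_{i,\sigma+\alpha}\wedge a_{j_i}^\alpha\to u_{i-1,\sigma}.$$

If all core cells are defined, a probe has at most two states. It is *off* if all its variables are false. It is *on* if $u_{i,\sigma}$ is true exactly when $\sigma\equiv A_{j_1}+\dots+A_{j_i}\pmod 3$. Only enabled probes can be on.

This completes the Horn formula $\varphi$. It has $n=t^{O(1)}$ variables and at most three literals per clause. Call a model *complete* if all core cells and data cells are defined.

**Lemma 10.** *The complete models are in bijection with the triples $(A,X,I)$, where $A\in\{0,1\}^k$, $X\in\{0,1\}^{r\times L}$, and $I\in\{0,1\}^M$ says in which slots the enabled probe is on. There are at most $2^{M+1}$ other models.*

*Proof.* The values $A$ and $X$ determine the table and enable exactly one probe per slot. Each of these probes can be on or off independently.

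Suppose that all core cells are defined but some data cell is not. Then at least $N$ slots have no enabled probe. There are at most $2^N2^{M-N}=2^M$ such models.

Suppose that some core cell is undefined. No check contains exactly one undefined cell, since propagation from both ends of its chain would define that cell. Hence more than $\delta k$ core cells are undefined, and at most $\eta M$ probes are enabled. Each probe has $3(q+1)$ variables, so there are at most $2^{N+3(q+1)\eta M}=2^{N+M/2}\le2^M$ such models. ∎

We write $y(A,X,I)$ for the complete model given by a triple, and call the bits of $I$ *switches*.

Choose the constant $\varepsilon$ so that $n^{6\varepsilon}\le t$. Suppose for a contradiction that $\varphi$ is $(d,2^{n^{\varepsilon/d}},n^\varepsilon)$-enumerable. Fix the ordering and the set $\mathcal C$ of circuits, and let $\lambda=\lceil n^{\varepsilon/d}\rceil$. Size counts inputs, so $n^{\varepsilon/d}\ge\log n$. For large $t$ it follows that $3c_0\lambda\le n^{2\varepsilon/d}$, and hence
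$$\log n\le\lambda,\qquad(3c_0\lambda)^{d+2}\le t,\qquad|\mathcal C|\le2^t. \tag{1}$$

### 5.2 Switching a Probe On

**Lemma 11.** *Fix $X$, $I$, a probe $\pi$ and a circuit $C\in\mathcal C$. The following holds for at most a $2^{-3t}$ fraction of all $A$: the probe $\pi$ is off in $y(A,X,I)$, and $C(y(A,X,I))$ is a complete model with core $A$ in which $\pi$ is on.*

*Proof.* Let $w=128t$ and $B=t^7$. Split the first $wB\le q$ elements of $S_\pi$ into $w$ consecutive blocks of size $B$. Fix all other bits of $A$ arbitrarily, and let $z\in\{0,1\}^{wB}$ denote the free bits. It suffices to prove the bound on this subcube.

We first express the inputs of $C$ as polynomials in $z$ over $\mathbb F_2$. The variables of $\pi$ are zero on the inputs of interest, so we replace them by 0. Table variables have degree at most 1. A variable of another probe $\pi'$ is a product of $O(\log t)$ affine functions, which express that $\pi'$ is enabled, and a function of the fewer than $\log t$ free bits in $S_{\pi'}$. So all inputs have degree at most $t$.

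By Fact 2 and (1), each output of $C$ has a random polynomial of degree at most $t$ in the inputs, with error $1/4$. The majority of $32t+1$ independent copies has error at most $e^{-4t}$. By averaging, there are polynomials in $z$ of degree at most $33t^3$ that give all outputs correctly, except on a fraction $ne^{-4t}$ of the subcube.

Let $G$ be the set of $z$ for which these polynomials are correct and the event of the lemma holds. Let $\omega$ generate $\mathbb F_4^*$. On $G$ the outputs of $C$ indicate the prefix sums of $z$ modulo 3. Hence for each block $J$, the function $\omega^{\sum_{i\in J}z_i}$ agrees on $G$ with a polynomial over $\mathbb F_4$ of degree at most $66t^3\le\sqrt B/32$.

Put $\zeta_i=\omega^{z_i}$. Both $\zeta_i$ and $\zeta_i^{-1}$ are affine in $z_i$, and the products $\prod_{i\in T}\zeta_i$ span all functions $G\to\mathbb F_4$. Whenever $T$ contains more than half of a block $J$, rewrite
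$$\prod_{i\in T\cap J}\zeta_i=\omega^{\sum_{i\in J}z_i}\prod_{i\in J\setminus T}\zeta_i^{-1}.$$
It follows that the functions on $G$ are spanned by the monomials $\prod_{i\in T}z_i$ with
$$\sum_J\max(0,|T\cap J|-B/2)\le w\sqrt B/32 .$$
So $|G|$ is at most the number of such sets $T$.

For such a set, at most $w/8$ blocks satisfy $|T\cap J|\ge B/2+\sqrt B/4$. For a uniformly random $T$, each block does so independently with probability at least $1/4$, by the central limit theorem. By Hoeffding's inequality, $G$ has density at most $e^{-w/32}=e^{-4t}$. Finally, $(n+1)e^{-4t}\le2^{-3t}$. ∎

### 5.3 Changing the Core

The next lemma says that a shallow circuit cannot produce a vector of high entropy together with its hints, if each of its inputs depends on few and small blocks of the source.

**Lemma 12.** *Let $Z=(Z_0,\dots,Z_\ell)$, with $\ell\le n$, be uniform on a subset $E$ of density at least $2^{-\kappa}$ of a product of cubes. Let $Z_1,\dots,Z_\ell$ have at most $b$ bits each, where $b\ge t$. Let $y$ map the whole product to $\{0,1\}^n$, each bit depending only on $Z_0$ and at most $s$ other blocks. Let $Y(Z)$ consist of $h\le n$ outputs of $C(y(Z))$, where $C\in\mathcal C$.*

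*Let $F:E\to\{0,1\}^R$ and $1\le s'\le R\le n$. Suppose that for $z,z'\in E$, whenever $F(z)$ and $F(z')$ differ in at least $R/s'$ positions, $Y(z)$ and $Y(z')$ differ in at least $h/4$ positions. Then*
$$H(F\mid Z_0)\le32st^2\,(11\kappa b+tR/s').$$

*Proof.* Choose random sets $[\ell]\supseteq V\supseteq W\supseteq U$, keeping each element independently with probability $1/s$, $1/t$ and $1/(32t)$, respectively. Choose $Z^*$ uniformly from the whole product. All these choices are independent of each other and of $Z$. For $w\in\{0,1\}^V$, obtain $Z[w]$ from $Z$ by replacing $Z_c$ with $Z_c^*$ whenever $w_c=1$. We show that $F$ has a short description given $V,W,U,Z^*$ and $Z_{\bar U}$.

*Step 1: a small circuit.* A bit of $y$ depends on $\lambda$ or more blocks in $V$ with probability at most $1/\lambda!$. So except with probability $n/\lambda!$ over $V$, every bit of $y(Z[w])$ depends on fewer than $\lambda$ bits of $w$. In that case $w\mapsto Y(Z[w])$ has a circuit of depth $d+2$ and size at most $2^{3\lambda}$. Fix such a $V$.

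*Step 2: decision trees.* Set $w_c=0$ for all $c\notin W$. If $Z$ were uniform on the whole product, exchanging $Z_c$ with $Z_c^*$ for all $c$ in a random subset of $V$ would preserve the distribution. This exchange complements the corresponding bits of $w$. So fixing these bits to 0 has the same effect as fixing them at random.

By (1), Fact 1 applies with $p=1/t$ and $\tau=2\kappa$. Conditioning on $Z\in E$ multiplies its failure probability by at most $2^\kappa$. Hence, except with probability $2^{3\lambda-\kappa}$, the restricted function has a decision tree of depth $4\kappa$ with output trees of depth $3\lambda\le t$ at its leaves.

*Step 3: resampling.* Evaluate these trees at $w=0$. Let $f_c$ be the fraction of the $h$ output trees that read $w_c$, so that $\sum_cf_c\le t$. Let $T$ contain the indices read by the top tree and those with $f_c\ge1/t$. Then $|T|\le4\kappa+t^2\le5\kappa$. The set $T$ is determined before $U$ is sampled from $W$.

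Let $w$ be the indicator vector of $U\setminus T$. It reaches the same leaf of the top tree as $0$. Thus $Y(Z[w])$ and $Y(Z)$ differ in at most a fraction $\sum_{c\in U\setminus T}f_c$ of their positions. This is a sum of independent terms in $[0,1/t]$ with mean at most $1/32$. By Chernoff's bound it is less than $1/8$, except with probability $(e/4)^{t/8}$.

*Step 4: decoding.* The total failure probability is at most $1/n$ for large $t$. On success, specify $T\cap U$ and the blocks $Z_c$ with $c\in T\cap U$, using at most $10\kappa b$ bits. Together with the given information, this determines $Z[w]$ and hence $Y(Z[w])$.

Any two points of $E$ whose $Y$-values are at distance less than $h/8$ from $Y(Z[w])$ have $F$-values at distance less than $R/s'$. This leaves at most $(es')^{R/s'}\le2^{tR/s'}$ candidates for $F(Z)$. One bit indicates success, and failure contributes at most $R/n\le1$ bit. Therefore
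$$H(F\mid V,W,U,Z^*,Z_{\bar U})\le2+10\kappa b+tR/s'.$$
By Lemma 3(1), the left side is at least $H(F\mid Z_0)/(32st^2)-\kappa$. The claim follows. ∎

We now show that the circuit has to preserve each view of the data up to a small error. Views 1 to 5 then force it to preserve each column, and view 6 forces it to preserve the core.

**Lemma 13.** *Fix $A\ne A'$ and $C\in\mathcal C$. Let $E$ be the set of pairs $(X,I)$ such that $C(y(A,X,I))$ is the successor of $y(A,X,I)$ and is complete with core $A'$. Then $E$ has density less than $2^{-\kappa}$.*

*Proof.* Suppose not. Let $(X,I)$ be uniform on $E$, and let $y(A',X',I')$ be the successor. Denote the columns of $X'$ by $v'_j$. Distinct models have distinct successors, so $(X',I')$ is also uniform on a set of density at least $2^{-\kappa}$. In particular,
$$H(v'_j)\ge r-\kappa\qquad\text{for all }j. \tag{2}$$

Let $\Delta=r/k^2$. We claim that for each $\theta\in[6]$ and each column $v'$ of view $\theta$ of $(A',X')$,
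$$H\big(v'\mid\text{view }\theta\text{ of }(A,X)\big)\le\Delta. \tag{3}$$

On each row, view $\theta$ of $(A,X)$ consists of linearly independent forms. Complete them to a basis, and use this basis as coordinates on each row. Let $Z_0$ be the view. The other blocks are the individual switches and, for each $(\theta-1)$-interval, the remaining coordinates of its rows. Each has at most $b=LR_{\theta-1}$ bits.

Since $A$ is fixed, the variables of $y(A,X,I)$ depend on the blocks other than $Z_0$ as follows.

- Core cells, the chains along the checks, and $\theta$-hints depend on none.
- A data cell or a cell of a column $v_j+v_{j+1}$ depends on at most one.
- A $\theta'$-hint with $\theta'<\theta$ lies within one $(\theta-1)$-interval, so it depends on at most one.
- A $\theta'$-hint with $\theta'>\theta$ involves at most $s_{\theta+1}$ rows, so it depends on at most $s_{\theta+1}$.
- A probe variable depends on one switch and one data cell, hence on at most two.

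Let $F$ be the restriction of $v'$ to a $\theta$-interval. Let $Y$ consist of the output variables $p^1$, where $p$ ranges over the last cells of the $\theta$-hints on this part of $v'$. On $E$, these are the sums of $F$ along the sequences of $\mathcal H_\theta$.

By Lemma 9(3), Lemma 12 applies with $s=2s_{\theta+1}$, $s'=s_\theta$ and $R=R_\theta$. Using $s_{\theta+1}\le\rho^5$, $R_\theta=\rho^7R_{\theta-1}$ and $s_\theta=\rho s_{\theta+1}$, we obtain
$$H(F\mid Z_0)\le R_\theta\left(\frac{704\,t^2\kappa L}{\rho^2}+\frac{64\,t^3}{\rho}\right)\le\frac{R_\theta}{k^2}.$$
Summing over all $\theta$-intervals proves (3).

Next we prove by induction on $j$ that
$$H(v'_j\mid v_j)\le(2j+1)\Delta+j\kappa. \tag{4}$$
The case $j=0$ is (3) for view 1. For the step from $j$ to $j+1$, let $P$ be whichever of views 2 and 3 of $X$ contains $v_{j+1}$. Let $Q$ consist of $v_j$ and whichever of views 4 and 5 of $X$ contains $v_j+v_{j+1}$. Since $v'_{j+1}=(v'_j+v'_{j+1})+v'_j$, inequality (3) gives
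$$H(v'_{j+1}\mid P)\le\Delta,\qquad H(v'_{j+1}\mid Q)\le\Delta+H(v'_j\mid v_j).$$

Both $P$ and $Q$ determine $v_{j+1}$. For a uniformly random matrix they are independent given $v_{j+1}$. Indeed, $v_j$ does not occur in $P$, and every other sum in $Q$ is masked by its own column that does not occur in $P$. Lemma 3(2) now yields (4) for $j+1$.

Finally, choose $i$ with $A_i\ne A'_i$, and let $j=2i-A'_i$. Then $v'_j$ belongs to view 6 of $(A',X')$, whereas $v_j$ does not belong to view 6 of $(A,X)$. For a uniformly random matrix, the latter view is independent of $v_j$. Lemma 3(2) with constant $G$, together with (3) and (4), gives
$$H(v'_j)\le(4k+2)\Delta+(2k+1)\kappa<r-\kappa .$$
This contradicts (2). ∎

### 5.4 Counting the Steps

*Proof of Theorem 7.* Let $K=2^{k+rL+M}$ be the number of complete models. A *step* is a pair of consecutive models in the ordering. It is a *deletion* if both models are complete, have the same core and data, and the set of probes that are on strictly shrinks.

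There cannot be $M+1$ consecutive deletions. Hence at least $\lfloor(K-1)/(M+1)\rfloor$ steps are not deletions. Each of them is of one of four kinds.

1. *One of the models is incomplete.* By Lemma 10 there are at most $2^{M+2}$ such steps.
2. *Both are complete and the core changes.* Summing Lemma 13 over $A$, $A'$ and $C$ gives at most $2^{t+k-\kappa}K=2^{t-k}K$ such steps.
3. *Both are complete, the core is unchanged, and some probe is switched on.* Summing Lemma 11 over $X$, $I$, $\pi$ and $C$ gives at most $n2^{-2t}K$ such steps.
4. *Both are complete, the core is unchanged, no probe is switched on, and some data cell changes.* In every slot containing that cell, the enabled probe changes. So in the second model the switches of all these slots, at least $N$ of them, are 0. At most $rL2^{-N}K$ complete models have this property for some data cell, and each is the successor of at most one model.

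Since $N\ge2rL$, each of the four bounds is at most $2^{-t}K$ for large $t$. Thus $\lfloor(K-1)/(M+1)\rfloor\le4\cdot2^{-t}K$. This is impossible, because $M=t^{O(1)}$. ∎

## 6 Generalized Satisfiability Problems

Let $\Gamma$ be a finite set of Boolean relations.

> **Enum-Sat($\Gamma$)**
> *Input:* a conjunction of relations from $\Gamma$ applied to variables from a set of size $n$
> *Output:* an enumeration of all its models

We call $\Gamma$ Krom, affine, Horn or dual Horn if all its relations are definable by formulas of that kind. We call it *IHS* if all its relations are definable by positive clauses, implications and negative unit clauses, or if all are definable by the duals of these.

**Theorem 14.** *There is a constant $\varepsilon'>0$ such that the following holds for every $\Gamma$.*

1. *If $\Gamma$ is Krom, affine or IHS, then $\text{Enum-Sat}(\Gamma)\in\mathbf{Del}_{\mathbf P}\cdot\mathbf{AC}^0$.*
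2. *Otherwise $\text{Enum-Sat}(\Gamma)$ has no $\mathbf{AC}^0$-delay algorithm with $n^{\varepsilon'}$ bits of memory, even after arbitrary precomputation with output of polynomial length.*

*Proof.* The Krom and IHS cases of the first item are proved in [7]. The affine case is Theorem 6.

For the second item, recall that a *polymorphism* of $\Gamma$ is an operation that preserves all its relations. The languages of the first item are those preserved by majority, by $x\oplus y\oplus z$, by $x\vee(y\wedge z)$ or by $x\wedge(y\vee z)$ [4, 9]. By Post's lattice [4], up to exchanging 0 and 1, every other $\Gamma$ falls into one of two cases.

- (a) Every polymorphism is a constant, a projection or a negated projection.
- (b) Conjunction is a polymorphism, and every polymorphism is a constant or a conjunction of arguments.

We use the indicator construction of [12]. It has a variable $u_\alpha$ for each $\alpha\in\{0,1\}^h$. For every relation of $\Gamma$ and every list of $h$ of its tuples, it applies the relation to the variables indexed by the columns of that list. Its models are exactly the truth tables of the $h$-ary polymorphisms.

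Define a gadget $G(x,x',x'')$ by the following substitutions, where $z_0,z_1$ are shared by all gadgets and the other variables are new.

- In case (a), take $h=4$ and put $u_{0000}=z_0$, $u_{1111}=z_1$, $u_{0011}=x$, $u_{0101}=x'$, $u_{0001}=x''$.
- In case (b), take $h=3$ and put $u_{000}=u_{110}=z_0$, $u_{111}=z_1$, $u_{101}=x$, $u_{011}=x'$, $u_{001}=x''$.

For $(z_0,z_1)=(0,1)$, exactly four polymorphisms remain. They are the projections in case (a), and the conjunctions involving the third argument in case (b). In both cases the gadget expresses $x''=x\wedge x'$, and its new variables are determined by $x$ and $x'$.

Take the formula $\varphi$ of Section 5.1. Its clauses have the form $x\wedge x'\to x''$, if we write $z_1$ for a missing premise and $z_0$ for a missing conclusion. Replace each clause by $G(x,x',e)\wedge G(e,x'',e)$ with a new variable $e$. Also add $G(x,x,x)$ for every variable $x$. The resulting $\Gamma$-formula $\psi$ has $O(n^3)$ variables, and its models are of three kinds.

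- Those with $(z_0,z_1)=(0,1)$ are the unique extensions of the models of $\varphi$. Each of their bits depends on at most three original bits.
- Those with $(z_0,z_1)=(1,0)$ exist only if negation is a polymorphism. They are then exactly the complements of the models of the first kind.
- Those with $z_0=z_1$ are constant assignments, so there are at most two.

Suppose that $\psi$ is $(d,S,m)$-enumerable, and remove the constant assignments from its ordering. If complements occur, every model of $\varphi$ is represented twice. In that case, cut the remaining list into consecutive pairs. The bipartite multigraph between these pairs and the models of $\varphi$ is 2-regular, so it has a perfect matching. We can therefore keep one element of each pair so that every model of $\varphi$ is represented once.

In either case we obtain an ordering of the models of $\varphi$ whose consecutive representatives are at most five steps apart in the ordering for $\psi$. A successor is computed by extending the model, possibly complementing, applying at most five of the given circuits, possibly complementing again, and projecting.

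Hence $\varphi$ is $(5d+O(1),\,O(S+n^3),\,5m+O(1))$-enumerable. With $\varepsilon'=\varepsilon/4$, an algorithm as in the second item would contradict Theorem 7. ∎

## 7 Conclusion

Together with the results of [7] and [8], we obtain the following classification of $\mathbf{AC}^0$-delay enumeration after polynomial-time precomputation.

| Constraint language | Memory needed |
|---|---|
| Krom, affine or IHS | none |
| any other Horn or dual Horn language | $n^{\Theta(1)}$ bits |
| any other language | at least $n^{\Omega(1)}$ bits; not in $\mathbf{DelayP}$ unless $\mathbf P=\mathbf{NP}$ |

Only the very last assertion depends on a complexity assumption.

Our exponent $\varepsilon$ is very small and we have not optimized it. It remains open whether Horn formulas can be enumerated with memory linear in their size. We also do not know whether Theorem 7 survives the addition of parity gates. The proof of Lemma 11 allows them, but that of Lemma 12 does not. Finally, Theorem 5 shows that problems solvable by backtracking with a polynomial-time prefix test cannot separate $\mathbf{Del}^{\mathrm P}_{\mathbf P}\cdot\mathbf{AC}^0$ from $\mathbf{DelayP}$. We leave open whether these two classes differ.

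## Appendix: Proof of Lemma 9

1. This is the usual construction of expander codes [19]. Let each of the $2k$ positions join ten checks, chosen independently and uniformly from $k$ checks. The probability that some set of $i$ positions meets at most $5i$ checks is at most
$$\binom{2k}{i}\binom{k}{5i}\left(\frac{5i}{k}\right)^{10i}\le\big(c\,(i/k)^4\big)^i$$
for an absolute constant $c$. For small $\delta$, the sum over $1\le i\le\delta k$ is less than 1. A set of $i$ positions that meets more than $5i$ checks meets one of them in exactly one element.

2. Form each test from $\lceil(2/\delta)\ln(2/\eta)\rceil=O(\log t)$ independent random positions. It misses a fixed set of size greater than $\delta k$ with probability at most $\eta/2$. Take $12k/\eta$ independent tests. By Chernoff's bound, more than an $\eta$ fraction of them miss the set with probability at most $e^{-2k}$. A union bound over the at most $2^{2k}$ sets finishes the argument.

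3. Form each sequence by drawing $s_\theta$ independent random positions and keeping each with probability $1/2$. A vector of relative weight $\gamma\ge1/s_\theta$ sums to 1 along it with probability
$$\frac{1-(1-\gamma)^{s_\theta}}2\ge\frac{1-1/e}2>0.31 .$$
By Hoeffding's inequality, this happens for fewer than a quarter of the $200R_\theta$ sequences with probability at most $e^{-1.44R_\theta}<2^{-R_\theta}$. A union bound over all vectors completes the proof. ∎
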